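\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\wi}{\widetilde}
\newcommand{\tv}[1]{\left\Vert #1\right\Vert_{\mathrm{tv}}}

\title{On the comparison of an absorbed Markov process\\ with its Doob transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis and Miclo showed that the distance to quasi-stationarity of a finite absorbed Markov process
is comparable to the distance to equilibrium of its Doob transform.
We deduce both sides of this comparison from a single pointwise inequality between two signed measures:
the positive parts give one bound and the negative parts give the other.
The proof takes a few lines and needs no auxiliary lemma.
It removes the factors 2 from the original statement, and its constants are attained.
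The spectral estimates of Diaconis and Miclo then follow directly.
\end{abstract}

{\small
\noindent\textbf{Keywords:} quasi-stationary distribution, Doob transform, total variation, first Dirichlet eigenvector, spectral gap.

\noindent\textbf{MSC2020:} primary: 60J27, secondary: 60E15, 60J10.
}

\section{Introduction}

A particle moves on $\{0,\dots,N\}$, jumping to each neighboring site at rate 1, until it is absorbed at $0$.
Put $\theta=\pi/(2N+1)$.
Conditioned on survival up to time $t$, its law approaches the probability proportional to $\sin(\theta x)$.
Let $d(t)$ be the total variation distance to this limit.
A second particle starts from the same site and jumps from $x$ to a neighbor $y$ at rate $\sin(\theta y)/\sin(\theta x)$.
It is never absorbed, and we call $\wi d(t)$ its distance to equilibrium.
How much does $\wi d(t)$ tell us about $d(t)$?
The main theorem of Diaconis and Miclo \cite{DM} places $d(t)$ between two multiples of $\wi d(t)$, with factors of order $1/N$ and $N$.
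The short argument given below yields
\begin{equation}\label{walk}
\frac{\pi}{4}\,\wi d(t)\ \leq\ d(t)\ \leq\ \frac{2N+1}{3}\,\wi d(t),\qquad t\geq 0 .
\end{equation}

\medskip
We now turn to the general setting, in the notation of \cite{DM}.
Let $S$ be a finite set with at least two points and $L$ an irreducible Markov generator on $S$.
Let $V\geq 0$ be a killing rate, identified with a diagonal matrix.
Measures are row vectors, functions are column vectors, and $\mu[f]=\sum_x\mu(x)f(x)$.
The smallest and largest entries of a vector $f$ are written $f_\wedge$ and $f_\vee$.
The killed process has semigroup $Q_t=\exp(t(L-V))$.
If it starts from a probability $\mu_0$ on $S$, its law at time $t$ given survival is
\[
\mu_t=\frac{\mu_0Q_t}{\mu_0Q_t[\mathbf 1]} .
\]
The Perron--Frobenius theorem provides a number $\lambda_1\geq0$, a positive function $\varphi$ and a positive probability $\nu$ such that
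\begin{equation}\label{PF}
(L-V)\varphi=-\lambda_1\varphi,\qquad \nu(L-V)=-\lambda_1\nu .
\end{equation}
The measure $\nu$ is the quasi-stationary distribution.
The function $\varphi$ is unique up to a constant factor, on which none of the statements below depends.

The Doob transform is the irreducible Markov generator $\wi L$ with jump rates
\[
\wi L(x,y)=L(x,y)\frac{\varphi(y)}{\varphi(x)},\qquad x\neq y .
\]
Write $\wi P_t=\exp(t\wi L)$, let $\wi\eta$ be its unique invariant probability, and set $\wi\mu_0(x)=\varphi(x)\mu_0(x)/\mu_0[\varphi]$.
For a signed measure $m$, put $\tv{m}=\sum_x|m(x)|$.
If $m$ has total mass zero, its positive and negative parts $m^\pm=\max(\pm m,0)$ have equal masses, so
\begin{equation}\label{half}
\tv{m}=2\,m^+(S)=2\,m^-(S).
\end{equation}

\begin{theo}\label{main}
For every initial probability $\mu_0$ and every $t\geq0$,
\[
\frac{\nu[\varphi]}{\varphi_\vee}\tv{\wi\mu_0\wi P_t-\wi\eta}
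\ \leq\ \tv{\mu_t-\nu}\ \leq\
\frac{\nu[\varphi]}{\varphi_\wedge}\tv{\wi\mu_0\wi P_t-\wi\eta}.
\]
In particular, the two distances decay at the same exponential rate.
\end{theo}

Theorem 1 of \cite{DM} is this statement with the constants $\varphi_\wedge/(2\varphi_\vee)$ and $2\varphi_\vee/\varphi_\wedge$.
It follows from Theorem \ref{main} because $\varphi_\wedge\leq\nu[\varphi]\leq\varphi_\vee$.
The quotient of the upper constant by the lower one drops from $4(\varphi_\vee/\varphi_\wedge)^2$ to $\varphi_\vee/\varphi_\wedge$.

The other two theorems of \cite{DM} now become corollaries.
Let $\wi L^*$ be the adjoint of $\wi L$ in $\mathbb L^2(\wi\eta)$, and let $\wi\lambda>0$ be the spectral gap of the reversible generator $\wi L^\diamond=(\wi L+\wi L^*)/2$.

\begin{theo}\label{gap}
For every $\mu_0$ and every $t\geq0$,
\[
\tv{\mu_t-\nu}\ \leq\ \frac{\nu[\varphi]}{\varphi_\wedge}\,\frac{1}{\sqrt{\wi\eta_\wedge}}\,\exp(-\wi\lambda t).
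\]
\end{theo}

\begin{theo}\label{rev}
Suppose that $L$ is reversible with respect to a probability $\eta$, and let $\lambda_2$ be the second smallest eigenvalue of $V-L$.
For every $\mu_0$ and every $t\geq0$,
\[
\tv{\mu_t-\nu}\ \leq\ \frac{\nu[\varphi]}{\varphi_\wedge}\sqrt{\frac{\eta[\varphi^2]}{(\varphi^2\eta)_\wedge}}\;e^{-(\lambda_2-\lambda_1)t}
\ \leq\ \frac{1}{\sqrt{\eta_\wedge}}\left(\frac{\varphi_\vee}{\varphi_\wedge}\right)^2e^{-(\lambda_2-\lambda_1)t}.
\]
\end{theo}

Replacing $\nu[\varphi]$ by $\varphi_\vee$ gives Theorems 2 and 3 of \cite{DM}.
There $\wi\eta$ is written as $\varphi\varphi^*\eta/\eta[\varphi\varphi^*]$, where $\eta$ is the invariant probability of $L$ and $\varphi^*=\nu/\eta$.

\medskip
For background on quasi-stationarity, see Collet, Mart\'{\i}nez and San Mart\'{\i}n \cite{CMS}.
The ratio $\varphi_\vee/\varphi_\wedge$ is estimated in \cite{DM2}, and Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS} develop the Doob transform method on discrete domains.
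The conjugation that opens our proof is classical and also opens the proof in \cite{DM}.
Its consequence, that $\wi\mu_0\wi P_t$ is $\mu_t$ reweighted by $\varphi$, is stated in this form by O\c{c}afrain \cite[Lemma 1]{O}.
What remains is to control the effect of reweighting on total variation.
In \cite{DM} this is done by two lemmas on medians of densities, and Theorem 2 there requires a further lemma on variances.

The shortest earlier route that we know comes from filtering and Bayesian statistics.
For a positive function $G$, the map $\Psi_G(p)=Gp/p[G]$ on probabilities satisfies
\begin{equation}\label{BG}
\tv{\Psi_G(p)-\Psi_G(q)}\ \leq\ \frac{G_\vee}{\max(p[G],q[G])}\tv{p-q}.
\end{equation}
Del Moral, Hu and Wu \cite{DHW} prove this by constructing an auxiliary Markov kernel, expressing $\Psi_G(p)-\Psi_G(q)$ through it, and using the contraction property of Markov kernels.
A version with an extra factor 2 follows from the triangle inequality and an estimate of $|p[G]-q[G]|$; see Sprungk \cite{S}.
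Cvetkovi\'c and Lie \cite{CL} obtain lower bounds that also involve this difference.
Applying \eqref{BG} twice, with $G=\varphi$ and with $G=1/\varphi$, gives Theorem \ref{main}, so the improved constants are implicit in this literature.
The Lipschitz property already appears in K\"unsch \cite[Lemma 3.6]{K1}; see also \cite[Section 4.1]{K2}.
We have not consulted the proof in \cite{K1}, and we claim no priority for the use of positive parts in a one-sided bound.

Our contribution is the direct two-sided argument.
It uses no auxiliary kernel, median, triangle inequality or inverse reweighting.
The normalizing constant is never estimated, since it only matters on which side of 1 it lies.
The resulting pointwise inequality gives both bounds at once, through the two expressions in \eqref{half}.

\medskip
Section \ref{proofs} contains the proofs.
Section \ref{examples} verifies \eqref{walk} and shows that the constants are optimal.
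Section \ref{discrete} treats discrete time.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Scale $\varphi$ so that $\nu[\varphi]=1$, and let $\Phi$ be the diagonal matrix with entries $\varphi(x)$.
The matrix $\Phi^{-1}(L-V+\lambda_1I)\Phi$ agrees with $\wi L$ off the diagonal and has zero row sums by \eqref{PF}.
It therefore equals $\wi L$, and so
\begin{equation}\label{conj}
\Phi\wi P_t=e^{\lambda_1t}Q_t\Phi .
\end{equation}
Multiplying \eqref{conj} on the left by $\nu$ shows that the probability $\nu\Phi$ is invariant, that is, $\wi\eta=\nu\Phi$.
Multiplying it by $\mu_0$ shows that $\wi\mu_0\wi P_t=c\,\mu_t\Phi$ for some number $c>0$.
Thus the signed measures $m=\mu_t-\nu$ and $\wi m=\wi\mu_0\wi P_t-\wi\eta$, both of mass zero, satisfy
\[
\wi m(x)-\varphi(x)m(x)=(c-1)\,\varphi(x)\mu_t(x),\qquad x\in S .
\]
The right-hand side has constant sign.
Replacing $(m,\wi m)$ by $(-m,-\wi m)$ if necessary, we may assume that $\wi m\leq\varphi m$ pointwise.
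Taking positive parts and negative parts gives
\[
\wi m^+\leq\varphi_\vee\, m^+\qquad\text{and}\qquad \wi m^-\geq\varphi_\wedge\, m^- .
\]
Sum over $S$ and use \eqref{half} to get $\varphi_\wedge\tv{m}\leq\tv{\wi m}\leq\varphi_\vee\tv{m}$, which is the required comparison.
Its constants do not depend on $t$, so the exponential rates agree. \qed

\subsection{Proof of Theorem \ref{gap}}

We combine Theorem \ref{main} with the usual $\mathbb L^2$ estimate for an ergodic process, as in Fill \cite{F} and \cite{DM}.
Let $h_t(x)=\wi\mu_0\wi P_t(x)/\wi\eta(x)-1$.
Then $\wi\eta[h_t]=0$ and $\partial_th_t=\wi L^*h_t$, so
\[
\partial_t\,\wi\eta[h_t^2]=2\,\wi\eta[h_t\,\wi L^\diamond h_t]\leq-2\wi\lambda\,\wi\eta[h_t^2].
\]
At time zero, $\wi\eta[h_0^2]=\sum_x\wi\mu_0(x)^2/\wi\eta(x)-1\leq1/\wi\eta_\wedge$.
By the Cauchy--Schwarz inequality,
\[
\tv{\wi\mu_0\wi P_t-\wi\eta}=\wi\eta[|h_t|]\leq\sqrt{\wi\eta[h_t^2]}\leq\frac{\exp(-\wi\lambda t)}{\sqrt{\wi\eta_\wedge}} .
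\]
Insert this in the upper bound of Theorem \ref{main}. \qed

\begin{rem}
In \cite{DM}, Theorem 2 is proved by a separate comparison of variances, in order to avoid the factor 2 in Theorem 1.
That step is no longer needed.
The logarithmic Sobolev bound given in a remark of \cite{DM} rests on a comparison of entropies, which we do not revisit.
\end{rem}

\subsection{Proof of Theorem \ref{rev}}

For $x\neq y$, the quantity
\[
\varphi(x)^2\eta(x)\wi L(x,y)=\varphi(x)\varphi(y)\eta(x)L(x,y)
\]
is symmetric in $x$ and $y$.
Hence $\wi\eta=\varphi^2\eta/\eta[\varphi^2]$ and $\wi L^\diamond=\wi L$.
Since $-\wi L$ is similar to $V-L-\lambda_1I$, its spectral gap is $\lambda_2-\lambda_1$.
The first inequality is therefore Theorem \ref{gap}.
The second follows from $\nu[\varphi]\leq\varphi_\vee$, $\eta[\varphi^2]\leq\varphi_\vee^2$ and $(\varphi^2\eta)_\wedge\geq\varphi_\wedge^2\eta_\wedge$. \qed

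\section{Examples}\label{examples}

\subsection{A random walk on a segment}

For the walk of the introduction, $S=\{1,\dots,N\}$ and
\[
(L-V)f(x)=f(x+1)+f(x-1)-2f(x),
\]
with the conventions $f(0)=0$ and $f(N+1)=f(N)$.
The function $\varphi(x)=\sin(\theta x)$ respects both conventions, is positive on $S$, and solves \eqref{PF} with $\lambda_1=2(1-\cos\theta)$.
As $L-V$ is symmetric, $\nu$ is proportional to $\varphi$.
The sums
\[
\sum_{x\in S}\sin(\theta x)=\frac12\cot(\theta/2),\qquad \sum_{x\in S}\sin^2(\theta x)=\frac{2N+1}{4}
\]
give $\nu[\varphi]=\frac{2N+1}{2}\tan(\theta/2)$.
Since $\varphi_\vee\leq1$, $\varphi_\wedge=\sin\theta$ and $\theta\leq\pi/3$, we get
\[
\frac{\nu[\varphi]}{\varphi_\vee}\geq\frac{(2N+1)\theta}{4}=\frac\pi4,
\qquad
\frac{\nu[\varphi]}{\varphi_\wedge}=\frac{2N+1}{4\cos^2(\theta/2)}\leq\frac{2N+1}{3}.
\]
Theorem \ref{main} now gives \eqref{walk}.
For comparison, $\varphi_\vee/\varphi_\wedge=1/(2\sin(\theta/2))$, so the constants of \cite{DM} are asymptotic to $\pi/(4N)$ and $4N/\pi$.

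\subsection{A two-point example with equality}

Fix $r>1$ and $a>0$.
On $S=\{1,2\}$, take
\[
L(1,2)=a,\qquad L(2,1)=1,\qquad V(1)=(r-1)(a+1/r),\qquad V(2)=0 .
\]
Then \eqref{PF} holds with $\lambda_1=1-1/r$, $\varphi=(1,r)$ and $\nu=(1,ar)/(1+ar)$.
Let $\mu_0$ be the Dirac mass at one point, and call $y$ the other point.
At time zero,
\[
\tv{\mu_0-\nu}=2\nu(y)=\frac{\nu[\varphi]}{\varphi(y)}\,2\wi\eta(y)=\frac{\nu[\varphi]}{\varphi(y)}\tv{\wi\mu_0-\wi\eta}.
\]
The lower bound of Theorem \ref{main} is thus attained for $y=2$, and the upper bound for $y=1$.
Moreover, $\nu[\varphi]=(1+ar^2)/(1+ar)$ tends to $1$ as $a\to0$ and to $r$ as $a\to\infty$.
Among constants depending only on $r=\varphi_\vee/\varphi_\wedge$, the best ones are therefore $1/r$ and $r$.

\section{Discrete time}\label{discrete}

Let $Q$ be an irreducible substochastic matrix on $S$.
Let $\beta>0$ be its Perron eigenvalue, with $Q\varphi=\beta\varphi$ and $\nu Q=\beta\nu$, where $\varphi$ is a positive function and $\nu$ a positive probability.
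The conditioned laws are $\mu_n=\mu_0Q^n/\mu_0Q^n[\mathbf 1]$.
The Doob transform is the irreducible stochastic matrix $K=\beta^{-1}\Phi^{-1}Q\Phi$, whose invariant probability we again call $\wi\eta$.
With the identity $\Phi K^n=\beta^{-n}Q^n\Phi$ in place of \eqref{conj}, the proof of Theorem \ref{main} gives, for all $n\geq0$,
\[
\frac{\nu[\varphi]}{\varphi_\vee}\tv{\wi\mu_0K^n-\wi\eta}
\ \leq\ \tv{\mu_n-\nu}\ \leq\
\frac{\nu[\varphi]}{\varphi_\wedge}\tv{\wi\mu_0K^n-\wi\eta}.
\]
The proof never uses convergence, so these bounds also hold when $Q$ is periodic.

\end{document}
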